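\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{defn}{Definition}

\begin{document}

\title{The first $L^2$-Betti number is visible at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $G$ is a torsion-free group of type $FP_2$ and
$H^s(G;\mathbb{Z}[G])=0$ for $s\leq2$ then $\beta_1^{(2)}(G)=0$.
No duality, curvature or approximation property is assumed.
The theorem covers all duality groups of dimension at least 3, and all
finitely presentable torsion-free groups which are 1-connected at infinity.
We also prove that a $PD_n$-group which acts freely and cocompactly on an
acyclic PL manifold is injectively bordant to the group of a closed
aspherical manifold.
\end{abstract}

\keywords{aspherical, convergence group, duality group, injective bordism,
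$L^2$-Betti number}

\subjclass{20J06, 20F65, 57P10}

\maketitle

The simplest groups with $\beta_1^{(2)}>0$ are the nonabelian free groups and
the hyperbolic surface groups. The former have $H^1(G;\mathbb{Z}[G])\not=0$,
and the latter have $H^2(G;\mathbb{Z}[G])\not=0$.
Our main result, Theorem \ref{main}, is that one or the other of these modules
must be nonzero whenever $\beta_1^{(2)}(G)>0$, provided that $G$ is of type
$FP_2$ and has no infinite torsion subgroup.

The question is suggested by the theory of Poincar\'e duality groups.
Closed aspherical 3-manifolds are $L^2$-acyclic, by geometrization \cite{LL},
and so $PD_3$-groups should be too.
The closest earlier result is the recent proof of the Singer Conjecture for
finite aspherical $PD_4$-complexes \cite{OA1}.
We do not use this. It follows from our theorem, which shows that
Poincar\'e duality, asphericity and finite presentability are all irrelevant
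to vanishing in degree 1.

In \S1 and \S2 we use a function of finite energy to compactify $G$, so that
$G$ acts as a convergence group on the boundary $Z$.
If $H^1(G;\mathbb{Z}[G])$ and $H^2(G;\mathbb{Z}[G])$ vanish then $Z$ is a
continuum in which any two points are separated by arbitrarily small sets.
In \S3 we show that $Z$ cannot map equivariantly onto a dendrite, and in \S4 we
deduce that it has a subcontinuum which no single point cuts.
A rescaling argument in \S5 then produces such a cut point.
Consequences for duality groups and $PD_4$-complexes are given in \S6.

Boundaries defined by $\ell^p$-cohomology appear in \cite[\S8]{Gr} and
\cite{BK}. The plan of \S\S3--5 comes from the study of cut points in
boundaries of hyperbolic groups, by Bestvina and Mess \cite{BM} and Bowditch
\cite{Bo2}. We replace the theory of actions on $\mathbb{R}$-trees by a short
computation with cochains, and we must do without cocompactness on triples.

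The last section is independent of the others.
Hillman introduced injective bordism of $PD_n$-groups in \cite{Hi21}, and asked
whether every $PD_3$-group bounds and whether every class contains a finitely
presentable group. We answer both questions for groups which act on acyclic
manifolds. These include the examples of Davis and Leary which are not finitely
presentable. We have not settled the questions in general.

\section{walls}

Let $R$ be a nonzero commutative ring and $G$ an infinite group of type $FP_2$
over $R$. Let $S$ be a ball about 1 in some word metric, and let $X$ be the
2-complex with vertex set $G$, an edge $(x,y)$ whenever $x^{-1}y\in S$, and a
triangle $(x,y,z)$ whenever $(x,y)$, $(y,z)$ and $(x,z)$ are edges.
Then $G$ acts freely and cocompactly on $X$, and we may take $S$ so large that
$H_1(X;R)=0$. Thus every 1-cocycle on $X$ is a coboundary.
Let $\Gamma$ be the 1-skeleton, and $|g|$ the distance in $\Gamma$ from 1 to $g$.

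A set of vertices is {\it connected\/} if it spans a connected subgraph.
A cochain is {\it finite\/} if it has finite support.
A {\it line\/} is a bi-infinite edge path which visits each vertex finitely often.
The {\it wall\/} $\partial A$ of $A\subset G$ is the subgraph formed by the edges
with just one end in $A$.

The chain complex of $X$ is the beginning of a free resolution of $R$.
Hence if $H^s(G;R[G])=0$ for $s=1$ and $2$ then the following hold.
\begin{enumerate}
\item[(E1)] A function $G\to R$ with finite coboundary is constant outside a
finite set. In particular, a finite 1-cocycle vanishes on every line.
\item[(E2)] If $c$ is a 1-cochain and $\delta c$ is finite then
$\delta c=\delta b$ for some finite $b$.
\end{enumerate}

The first lemma is well known; see \cite{Ti}.

\begin{lemma}\label{wall}
If $A$ and $G\setminus A$ are connected then so is $\partial A$.
\end{lemma}

\begin{proof}
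Any two sides of a triangle meet, and so the restriction of $\delta1_A$ to a
component of $\partial A$ is a cocycle. It is the coboundary of a function which
is constant on $A$ and on $G\setminus A$. Hence its support is all of $\partial A$.
\end{proof}

For each $s\in G$ of infinite order choose a path from 1 to $s$, and let $L_s$
be the union of its translates by $\langle s\rangle$.

\begin{lemma}\label{function}
If $\beta_1^{(2)}(G)>0$ there is a function $h:G\to[0,1]$ such that
\begin{enumerate}
\item $\delta h$ is square-summable, and $h^{-1}(0)$ and $h^{-1}(1)$ are infinite;
\item if $t\in(0,1)\setminus h(G)$ then $W_t=\partial\{h>t\}$ is connected;
\item if $s$ has infinite order and $\varepsilon>0$ then the oscillation of $h$
on $gL_s$ is less than $\varepsilon$ for all but finitely many cosets
$g\langle s\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{D}$ be the Hilbert $G$-module of square-summable coboundaries
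$\delta f$, where $f:G\to\mathbb{C}$, and let $\mathcal{D}_0$ be the closure of
the space of those with $f$ finite. Their von Neumann dimensions are
$1+\beta_1^{(2)}(G)$ and 1, respectively (see \cite{BV}).

If $s$ has infinite order then the spectral measure of right translation by $s$
on $\ell^2(G)$ is Haar measure on the circle. Let $p_s$ be the spectral
projection for an arc about 1, chosen so that
$\sum_s\mathrm{tr}(p_s)<\beta_1^{(2)}(G)$.
The $\delta f$ for which each $p_s$ annihilates $g\mapsto f(gs)-f(g)$ form a
submodule of dimension $>1$. Choose one not in $\mathcal{D}_0$.
Then for each $s$ there is a $u_s\in\ell^2(G)$ with
\[
f(gs)-f(g)=u_s(gs)-u_s(g)\quad\text{for all }g\in G.
\]
On passing to the real or imaginary part we may assume that $f$ is real.
Since $u_s$ and $\delta f$ tend to 0 at infinity, $f$ satisfies (3).

We claim that there are $t_0<t_1$ such that $\{f<t_0\}$ and $\{f>t_1\}$ each
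have an infinite component. Let $f_k$ be the truncation of $f$ to
$[k\varepsilon,(k+1)\varepsilon]$, so that $\delta f=\sum_k\delta f_k$.
If $\{f>k\varepsilon\}$ or $\{f<(k+1)\varepsilon\}$ has only finite components
then $\delta f_k$ is an orthogonal sum of coboundaries of finite functions, and
so is in $\mathcal{D}_0$. If the claim were false this would hold for all but at
most two values of $k$. Since $|\delta f_k|\leq\min(\varepsilon,|\delta f|)$,
letting $\varepsilon\to0$ would give $\delta f\in\mathcal{D}_0$.

After rescaling, we have infinite connected sets $A_-\subset\{f<0\}$ and
$A_+\subset\{f>1\}$. For $0<t<1$ let $U_t$ be the component of $\{f>t\}$
containing $A_+$, and $V_t$ the component of $G\setminus U_t$ containing $A_-$.
The sets $G\setminus V_t$ are connected and decrease with $t$, and
$\partial V_t\subset\partial\{f>t\}$.
Let $h(x)$ be the measure of $\{t\in(0,1):x\notin V_t\}$.
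On any connected set the oscillation of $h$ is at most that of $f$.
This gives (1) and (3), and (2) follows from Lemma \ref{wall}.
\end{proof}

\section{a compactification}

From here until Theorem \ref{main} has been proven we assume that
$\beta_1^{(2)}(G)>0$, that (E1) and (E2) hold, and that $G$ has no infinite
torsion subgroup. We shall reach a contradiction.

Fix $h$ as in Lemma \ref{function} and a positive function $w$ on $G$ with sum 1.
For $x\not=y$ let
\[
d_0(x,y)=w(x)+w(y)+\sum_{g\in G}w(g)|h(gx)-h(gy)|,
\]
and let $d(x,y)$ be the infimum of the $d_0$-diameters of the connected sets
containing $x$ and $y$. Then $d$ is a metric, and connected sets have the same
diameter for $d$ as for $d_0$. The diameters of a sequence of connected sets
(with more than one point) tend to 0 if and only if the sets leave every finite
set and the oscillations on them of each function $x\mapsto h(gx)$ tend to 0.
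This condition is invariant, and so $G$ acts by homeomorphisms on the completion
$\overline{G}=G\cup Z$ of $(G,d)$. The points of $G$ are isolated.

If two sequences of vertices converge to the same point of $Z$ then they may be
joined by paths which converge uniformly to that point. We call these
{\it short paths}. In particular, any two points of $Z$ are the ends of a line.

Let $\ell(e)$ be the distance between the ends of an edge $e$. Then $\ell$ is
square-summable, by Minkowski's inequality. For any function $\lambda\geq0$ on
the edges,
\begin{equation}\label{coarea}
\int_0^1\sum_{e\in g^{-1}W_t}\lambda(e)\,dt=\sum_e|\delta h(ge)|\lambda(e).
\end{equation}
Hence for almost all $t$ every translate of $W_t$ has finite total length.
A {\it grid\/} is a connected subgraph $K$ containing 1 which is the union of
finitely many edges and finitely many such walls of finite length.
Its {\it cells\/} are the components of the graph obtained from $\Gamma$ by
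deleting the edges of $K$. Each cell contains a vertex of $K$.

There are grids whose cells all have diameter $<\varepsilon$. For we may choose a
finite set $F$ with $\sum_{g\notin F}w(g)<\varepsilon/4$, and use the edges
meeting $F$ and the walls $g^{-1}W_t$ with $g\in F$ and $t$ in a sufficiently
fine finite subset of $(0,1)$. The levels $t$ may be taken from any given set of
full measure. We may also arrange that $K$ does not accumulate at any of finitely
many given points of $Z$, since $x\mapsto h(gx)$ extends continuously to
$\overline{G}$ and has value $t$ at each limit point of $g^{-1}W_t$.
If $K$ does not accumulate at $\beta\in Z$ then all vertices near $\beta$ lie in
one cell.

A connected graph of finite total length is totally bounded, and so
$\overline{G}$ is compact. If $Z$ were the disjoint union of two nonempty closed
sets then the vertices nearer to the first would form a set contradicting (E1).
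Since $h$ takes the values 0 and 1 on $Z$, it follows that $Z$ is a
nondegenerate continuum.

\begin{theorem}\label{conv}
For each $\varepsilon>0$ there is an $r(\varepsilon)\geq1$ such that if
$|g|\geq r(\varepsilon)$ and $p\in\overline{G}$ then
$d(p,g^{-1})<\varepsilon$ or $d(gp,g)<\varepsilon$.
\end{theorem}

\begin{proof}
Suppose that $(g_n,p_n)$ is a sequence of counterexamples with
$|g_n|\to\infty$ and $g_n^{-1}\to\beta\in Z$.
The functions $e\mapsto\ell(g_ne)$ tend weakly to 0 in $\ell^2$.
By (\ref{coarea}) we may pass to a subsequence so that, for almost all $t$ and
all $g$, the length of $g_ng^{-1}W_t$ tends to 0.
Hence there is a grid $K$ which does not accumulate at $\beta$, has cells of
diameter $<\varepsilon/2$, and is such that the length of $g_nK$ tends to 0.

Let $B$ be the set of vertices of the cell at $\beta$ which are not on $K$,
and let $L=G\setminus B$. Then $L$ is connected, $1\in L$, and $p_n$ is in the
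closure of $L$ for large $n$. It will suffice to show that
$\mathrm{diam}(g_nL)\to0$.

For each vertex $x$ we have $g_n^{-1}x\to\beta$, and so $g_n^{-1}x\in B$ for
large $n$. Thus the sets $g_nL$ leave every finite set.
Fix $g\in G$, and a path from $h^{-1}(0)$ to $h^{-1}(1)$.
Every $W_t$ meets this path, and so for large $n$ every $(gg_n)^{-1}W_t$ meets $B$.
If $t\notin h(G)$ lies between two values of $h$ on $gg_nL$ then
$(gg_n)^{-1}W_t$ meets $L$ also. Being connected, it contains a vertex of $K$.
Thus $W_t$ has an edge which meets $gg_nK$.
As $n\to\infty$ the values of $\delta h$ on such edges and the oscillation of $h$
on $gg_nK$ tend to 0. Hence so does the oscillation of $h$ on $gg_nL$.
\end{proof}

Thus $G$ acts as a convergence group on $\overline{G}$, with limit set $Z$.
We shall use the following standard facts \cite{Bo1,Tu}.
Every orbit in $Z$ is dense. An element $s$ of infinite order has fixed points
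$s^\pm=\lim s^{\pm n}$, and $s^nx\to s^+$ locally uniformly for $x\not=s^-$.
It is {\it parabolic\/} if $s^+=s^-$ and {\it loxodromic\/} otherwise.
In the latter case $\langle s\rangle$ has finite index in the stabilizer of $s^+$.
Note also that if $o_1,o_2,o_3$ are distinct and $g$ is near $\alpha\in Z$ then
at least two of the points $go_i$ are near $\alpha$.

\begin{lemma}\label{rays}
Let $s$ be parabolic, with fixed point $v$, and let $g_n\to\eta\in Z$.
Then $g_nv\to\eta$, and for a suitable choice of signs the sets
$\{g_ns^{\pm k}:k\geq0\}$ converge uniformly to $\eta$.
\end{lemma}

\begin{proof}
Only finitely many cosets $g\langle s\rangle$ have diameter $\geq\varepsilon$,
by Lemma \ref{function}(3), and each coset converges to $gv$ in both directions.
Hence for large $n$ one of the two sets has diameter $<\varepsilon$.
Its closure contains $g_n$ and $g_nv$.
\end{proof}

A {\it colouring\/} is a function $\kappa:Z\to\{0,1\}$.

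\begin{lemma}\label{weak}
Let $a\not=b\in Z$. Then there are a point $z\in Z\setminus\{a,b\}$, closed sets
$U_n\subset Z$ containing $z$ with diameters tending to $0$, and colourings
$\kappa_n$ which are locally constant on $Z\setminus U_n$ and satisfy
$\kappa_n(a)\not=\kappa_n(b)$.
\end{lemma}

\begin{proof}
Choose a grid $K$ which accumulates at neither $a$ nor $b$, with cells of
diameter $<d(a,b)$. Let $A$ be the vertex set of the cell at $a$.
Then $\partial A\subset K$.
After deleting finitely many edges from $K$ we are left with finitely many
components $K_i$, each of length $<1/n$.
The restriction of $\delta1_A$ to $K_i$ has finite coboundary.
By (E2) it differs by a finite cochain from $\delta\phi_i$, for some
$\phi_i:G\to R$. This function is constant near each point of
$Z\setminus\overline{K_i}$, and so defines a locally constant function there.

By (E1), $1_A-\sum\phi_i$ is constant outside a finite set.
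Hence $\phi_i(a)\not=\phi_i(b)$ for some $i$, and then
$U_n=Z\cap\overline{K_i}$ is nonempty.
Let $\kappa_n$ be 1 at the points of $Z\setminus U_n$ where $\phi_i=\phi_i(a)$,
and 0 elsewhere. A subsequence of the $U_n$ converges to a limit point $z$ of $K$,
which we may adjoin to each of them.
\end{proof}

\section{dendrites}

A {\it dendrite\/} is a locally connected metric continuum which contains no
circle. Equivalently, it is a metric continuum in which any two points are
separated by a third \cite[Theorem 10.2]{Na}.
Points $x,y$ of a dendrite are joined by a unique arc $[x,y]$, which is small if
they are close. Any three points span a tripod (perhaps degenerate), whose centre
is their {\it median}.

\begin{theorem}\label{dendrite}
There is no equivariant continuous map $T$ from $Z$ onto a nondegenerate
dendrite $D$.
\end{theorem}

\begin{proof}
Suppose that there is. Let $m$ be an interior point of an arc $[m',m'']$ in $D$,
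and let $f(g)=gm$. If $g$ is near $\alpha\in Z$ then two of $gm,gm',gm''$ are
near $T(\alpha)$, and so $f(g)$ is near $T(\alpha)$.
To an edge $e=(x,y)$ we associate the oriented arc $[e]=[f(x),f(y)]$.
The diameters of these arcs tend to 0 at infinity.
We shall speak of the sides and median of a triangle of $X$, meaning those of its
image under $f$.

If $J$ is a nondegenerate oriented arc let $c_J(e)=\pm1$ if $[e]$ contains $J$,
with the sign given by the orientations, and $c_J(e)=0$ otherwise.
This is a finite cochain. An arc which lies in one leg of a tripod is traversed
by two sides, whose contributions cancel. Hence $\delta c_J(\sigma)\not=0$ if and
only if a side of the triangle $\sigma$ contains $J$ and the median of $\sigma$
is an interior point of $J$.

A {\it turn\/} $\theta$ at $p$ is the germ at $p$ of an oriented arc having $p$
as an interior point. We define $c_\theta$ in the same way.
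It need not be finite, and $\delta c_\theta(\sigma)\not=0$ if and only if a side
of $\sigma$ contains $\theta$ and the median of $\sigma$ is $p$.
Call $\theta$ {\it singular\/} if $\delta c_\theta\not=0$.
There are finitely many orbits of singular turns, since each triangle determines
at most six.

Suppose that $g$ fixes a singular turn at $p$. There is a small arc $J=[p,q]$
along this turn, contained in some $[e]$, such that $J\subset gJ$ or
$J\subset g^{-1}J$. In the first case $J\subset[g^ne]$ for all $n\geq0$, and so
$g$ has finite order. The second case is similar.
Thus the stabilizer of a singular turn $\theta$ is a torsion group, and so is
finite. Hence $\delta c_\theta$ is finite.
By (E2) there are finite cochains $b_\theta$ with
$\delta b_\theta=\delta c_\theta$, and we may assume that the union of the
supports of $b_\theta$ and $\delta c_\theta$ has word diameter at most $\rho$,
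independent of $\theta$.

Each triangle in the support of $\delta c_\theta$ has one side containing
$\theta$. Let $K_\theta$ be the intersection of these sides. It is an arc, which
$p$ divides into two nondegenerate halves. There is an $N$ such that $c_{K'}$ is
supported on at most $N$ edges, for every half $K'$ of every $K_\theta$.

Suppose that the support of $c_J$ has more than $N$ edges.
Then $J$ contains no such half. If $\delta c_J(\sigma)\not=0$ and $\theta$ is the
turn of $J$ at the median of $\sigma$ then $J$ and $K_\theta$ lie in the same
side of $\sigma$, and so $J\subset K_\theta$.
Thus $\delta c_J$ agrees with $\delta c_\theta$ on the whole support of the
latter. Turns at distinct points give disjoint supports. Therefore
\begin{equation}\label{cocycle}
c_J-\sum_{\theta\in\Theta}b_\theta
\end{equation}
is a finite cocycle, for some finite set $\Theta$ of singular turns at points
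of $J$.

Now let $\gamma$ be a line whose ends have distinct images $a,b\in D$, and let
$r:D\to[a,b]$ be the natural retraction. Choose an interior point $p$ of $[a,b]$
which is not in $rf(G)$ and is not the median of any triangle.
Let $J\subset[a,b]$ be a small arc with $p$ in its interior.
The images of the vertices of $\gamma$ and the medians of the triangles within
distance $\rho$ of $\gamma$ accumulate only at $a$ and $b$.
Hence if $J$ is small enough then $c_J(\gamma)=1$, and $b_\theta$ vanishes on the
edges of $\gamma$ for every singular turn $\theta$ at a point of $J$.

If $\theta_0$ is the turn of $[a,b]$ at $p$ then $c_{\theta_0}$ is a cocycle and
$c_{\theta_0}(\gamma)=1$. Its support is infinite, by (E1), and is the increasing
union of the supports of the $c_J$ as $J$ shrinks to $p$.
Thus for small $J$ we obtain a finite cocycle (\ref{cocycle}) with value 1 on
$\gamma$. This contradicts (E1).
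\end{proof}

\section{cut points}

We do not know that $Z$ is locally connected, and so some care is needed.
The {\it classes at\/} $\xi\in Z$ are the quasicomponents of $Z\setminus\{\xi\}$.
They are closed in $Z\setminus\{\xi\}$. We write $C_\xi(x)$ for the class of $x$.
The point $\xi$ is a {\it cut point\/} if there is more than one class.
If $P$ is open and closed in $Z\setminus\{\xi\}$ then $P\cup\{\xi\}$ is a
continuum \cite[Proposition 6.3]{Na}. Applying this to sets $P$ which miss $\eta$
gives
\begin{equation}\label{star}
Z=C_\xi(\eta)\cup C_\eta(\xi)\quad\text{if }\xi\not=\eta.
\end{equation}

Let $I(p,q)$ be the set of $\xi\not=p,q$ with $C_\xi(p)\not=C_\xi(q)$.
It follows from (\ref{star}) that $I(p,q)$ has the usual linear separation order,
in which
\begin{equation}\label{order}
Z=C_\xi(q)\cup C_\eta(p)\quad\text{if }\xi<\eta,
\end{equation}
and that $I(\xi,\eta)$ is then the set of points between $\xi$ and $\eta$.
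Similarly, if $\xi\in I(p,q)$ then $I(\xi,q)\subset I(p,q)$.
A {\it gap\/} is a pair of consecutive points.

The second half of the next proof is a version of the Kneser--Dunwoody finiteness
argument \cite{Du}.

\begin{lemma}\label{finite}
If $u$ and $u'$ are cut points then $I(u,u')$ is finite.
\end{lemma}

\begin{proof}
Suppose not. Choose a nonempty open and closed subset $P$ of $Z\setminus\{u\}$
which misses $u'$, and similarly $Q\subset Z\setminus\{u'\}$ missing $u$.
Let $p\in P$ and $q\in Q$. Then $u<u'$ in $I(p,q)$, and $P\subset C_\xi(p)$ and
$Q\subset C_\xi(q)$ for all $\xi\in I(u,u')$.

Suppose first that $I(u,u')$ has only finitely many gaps. Then it contains an
increasing family $\xi_r$ indexed by $\mathbb{Q}\cap(0,1)$. Let
\[
\tau(x)=\inf(\{r:x\in C_{\xi_r}(p)\}\cup\{1\}).
\]
If $r<r'$ then the closure of $C_{\xi_r}(p)$ lies in the interior of
$C_{\xi_{r'}}(p)$, by (\ref{order}), and so $\tau$ is continuous.
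Moreover $\tau(\xi_r)=r$, and $\xi_r\in I(x,y)$ if $\tau(x)<r<\tau(y)$.
Let $T:Z\to[0,1]^G$ have coordinates $x\mapsto\tau(gx)$, and let $D=T(Z)$.
If $T(x)\not=T(y)$ there is a $\xi\in I(x,y)$ with $T(\xi)\not=T(x),T(y)$.
Write $Z=Z_1\cup Z_2$, where the $Z_i$ are continua meeting only at $\xi$,
with $x\in Z_1$ and $y\in Z_2$.
If $x_1\in Z_1$ and $x_2\in Z_2$ had the same image, other than $T(\xi)$,
then some translate of some $\xi_r$ would separate $\xi$ from both of them.
It would lie in both $Z_1$ and $Z_2$, which is impossible.
Hence $T(\xi)$ separates $T(x)$ from $T(y)$, and so $D$ is a dendrite.
This contradicts Theorem \ref{dendrite}.

Thus $I(u,u')$ has infinitely many gaps. Fix distinct points $o_1,o_2,o_3\in Z$,
and for $C\subset Z$ let $\widehat{C}$ be the set of $g\in G$ such that at least
two of the $go_i$ are in $C$. To a gap $\xi<\eta$ of $I(p,q)$ we associate the
classes $C=C_\xi(p)$ and $C'=C_\eta(q)$, and the {\it middle set\/}
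$M=G\setminus(\widehat{C}\cup\widehat{C'})$.
Disjoint gaps have disjoint middle sets, by (\ref{order}).
Hence no vertex is in the middle sets of more than two gaps of $I(p,q)$.
This holds for any pair of points in place of $p,q$.

Let $c$ be the cochain which is 1 on edges from $\widehat{C}$ to $\widehat{C'}$,
$-1$ on their reverses, and 0 elsewhere. It is finite, since $C$ and $C'$ have
disjoint closures. Let $\gamma$ be a line from $p$ to $q$.
One of its ends lies in $\widehat{P}$ and the other in $\widehat{Q}$.
Therefore for all but finitely many gaps of $I(u,u')$ the line $\gamma$ avoids
$M$, we have $c(\gamma)=1$, and $c$ is nonzero on one of a fixed finite set of
edges of $\gamma$.

For each of these gaps $\delta c\not=0$, by (E1). Hence some triangle has
vertices $x\in\widehat{C}$, $y\in M$ and $x'\in\widehat{C'}$.
Choose $i$ and $j$ with $xo_i\in C$ and $x'o_j\in C'$.
Then $(\xi,\eta)$ is also a gap of $I(xo_i,x'o_j)$, with the same classes, and
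$y$ is in its middle set. Thus each triangle arises from only finitely many
quadruples $(\xi,\eta,C,C')$, and so our quadruples lie in finitely many orbits.
But each $c$ is finite, and so only finitely many quadruples in an orbit have
$c$ nonzero on a given edge. This is a contradiction.
\end{proof}

If $Z$ has a cut point we fix one, $p$ say. We now let $f(g)=gp$, and
\[
E=\bigcup_{s\in S}\big(\{sp\}\cup I(p,sp)\big).
\]
This is a finite set of cut points. An edge $(x,y)$ is a {\it $\xi$-edge\/} if
$\xi$ is $f(x)$ or $f(y)$, or is in $I(f(x),f(y))$. In this case $\xi\in xE$.
Hence the $\xi$-edges lie in finitely many orbits of the stabilizer $G_\xi$.
If $P$ is open and closed in $Z\setminus\{\xi\}$, and is neither empty nor the
whole set, then $f^{-1}(P)$ and its complement are infinite, since $Gp$ is dense.
Its wall consists of $\xi$-edges, and is infinite, by (E1).

\begin{lemma}\label{parabolic}
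If $x_n$ and $y_n$ converge to $\eta$ in $Z$ and $\xi_n\in I(x_n,y_n)$ then
$\xi_n\to\eta$. Each class at a cut point $\xi$ is open, and is preserved by a
parabolic element of $G_\xi$.
\end{lemma}

\begin{proof}
Let $\xi$ be a cut point. Since there are infinitely many $\xi$-edges, $G_\xi$ is
infinite. Suppose that it contains a loxodromic $s$, with $s^+=\xi$.
Let $P_0$ be a nonempty open and closed subset of $Z\setminus\{\xi\}$ which
misses $s^-$. Then $s^nP_0\to\xi$, and so $P_1=\bigcup_{n\geq0}s^nP_0$ is open
and closed in $Z\setminus\{\xi\}$. It is not invariant under $s^{-1}$, since
$s^-\notin P_1$. Hence $P=P_1\setminus sP_1$ is nonempty, and its translates by
$\langle s\rangle$ are disjoint. Since $\langle s\rangle$ has finite index in
$G_\xi$, only finitely many $\xi$-edges have an end in $f^{-1}(P)$.
This is a contradiction.

Thus every infinite subgroup of $G_\xi$ contains a parabolic element.
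By Lemma \ref{rays}, if $g_n\to\eta$ then $g_nv\to\eta$, for every cut point $v$.
In particular $f(g_n)\to\eta$.

Now let $x_n,y_n,\xi_n$ be as in the statement, and choose $P_n$ open and closed
in $Z\setminus\{\xi_n\}$, containing $x_n$ but not $y_n$.
Vertices close enough to $x_n$ are in $f^{-1}(P_n)$ and vertices close enough to
$y_n$ are not. A short path between two such vertices contains a $\xi_n$-edge.
Hence $\xi_n\in g_nE$ with $g_n\to\eta$, and so $\xi_n\to\eta$.

Taking $\xi_n$ constant shows that each class $C$ at $\xi$ is open.
The wall of $f^{-1}(C)$ then contains infinitely many edges in one $G_\xi$-orbit
with initial vertex in $f^{-1}(C)$. Hence the stabilizer of $C$ in $G_\xi$ is
infinite.
\end{proof}

\begin{lemma}\label{block}
There are a nondegenerate continuum $Y\subset Z$, with stabilizer $H$, and a
continuous $H$-equivariant retraction $\pi:Z\to Y$ such that
\begin{enumerate}
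\item $I(x,y)$ is empty for all $x,y\in Y$;
\item $\pi^{-1}(\xi)\setminus\{\xi\}$ is open for all $\xi\in Y$;
\item if $Z$ has a cut point then the edges on which $\pi f$ is not constant lie
in finitely many $H$-orbits, and each value of $\pi f$ is fixed by a parabolic
element of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ has no cut point let $Y=Z$. Otherwise there are cut points $a\not=b$ with
$I(a,b)$ empty, by Lemma \ref{finite}. For each $\xi\in Z$ let $C_\xi$ be the
class at $\xi$ containing $\{a,b\}\setminus\{\xi\}$, and let
$Y=\bigcap_\xi(C_\xi\cup\{\xi\})$. This is a closed set containing $a$ and $b$,
and (1) holds. Any two points of $Y$ determine the classes $C_\xi$, and so
determine $Y$.

If $x\notin Y$ then $x\notin C_\xi\cup\{\xi\}$ for some cut point $\xi$.
Choose $\xi$ so that the finite set $I(\xi,a)\cup\{\xi,a\}$ is as small as
possible. If $\xi\notin C_\eta\cup\{\eta\}$ for some $\eta$ then
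$C_\xi=C_\xi(\eta)$ and $x\in C_\eta(\xi)$, by (\ref{star}), and $\eta$ would be
a better choice. Hence $\xi\in Y$.
The sets $Z\setminus C_\xi$ with $\xi\in Y$ therefore cover $Z$, and they are
disjoint, by (\ref{star}). Let $\pi$ send $Z\setminus C_\xi$ to $\xi$.
Then (2) holds, since classes are open, and $\pi$ is locally constant off $Y$.
Observe that
\begin{equation}\label{proj}
\pi(x)\not=\pi(y)\quad\text{implies}\quad\pi(x)\in\{x\}\cup I(x,y).
\end{equation}
Hence $\pi$ is continuous at points of $Y$, by Lemma \ref{parabolic}.

If $\pi f$ is not constant on an edge $(x,y)$ then $x^{-1}Y$ contains two points
of $E$, by (\ref{proj}). There are finitely many such translates of $Y$, and so
$x$ lies in one of finitely many cosets $Hg$.

Each value $v$ of $\pi f$ is a cut point. Let $s$ be a parabolic element fixing
$v$ and $C_v$. If $y\in Y\setminus\{v\}$ then $\pi(sy)\not=v$ and $I(sy,v)$ is
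empty, so $sy\in Y$, by (\ref{proj}). The same applies to $s^{-1}$, and so
$s\in H$.
\end{proof}

We next choose a finite set $\Sigma\subset H$. If $Z$ has no cut point then $H=G$
and we let $\Sigma=S$. Otherwise choose representatives for the orbits of edges
in (3). For each value $v$ of $\pi f$ at an end of one of these choose a
parabolic $s_v\in H$ fixing $v$, and let $\Sigma$ consist of the $s_v^{\pm1}$.

Fix distinct points $o_1,o_2,o_3\in Y$. Given a colouring $\kappa$, the
{\it colour\/} of $x\in H$ is the value taken by $\kappa$ at two or more of the
points $xo_i$. We say that $x$ is {\it $\kappa$-mixed\/} if $x$ and $xs$ have
different colours, for some $s\in\Sigma$.
If $\kappa$ is constant near $\eta\in Z$ then all elements of $H$ near $\eta$
have colour $\kappa(\eta)$, and so the mixed elements do not accumulate at $\eta$.
The next lemma is a uniform converse.

\begin{lemma}\label{mixed}
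Let $\kappa_n$ be colourings which are locally constant on a fixed neighbourhood
of $\eta$ in $Z$. If $x_n,y_n\in Y$ converge to $\eta$ and
$\kappa_n(x_n)\not=\kappa_n(y_n)$ then for large $n$ there are $\kappa_n$-mixed
elements $m_n$ such that $m_n\to\eta$.
\end{lemma}

\begin{proof}
Join vertices very close to $x_n$ and $y_n$ by short paths.
If $Z$ has no cut point then the ends of the $n$th path have different colours,
and so it contains a mixed element.

Otherwise $\kappa_n\pi f$ has different values at the two ends, since $\pi f$
tends to $x_n$ at $x_n$ and to $y_n$ at $y_n$. Hence it is not constant on some
edge $g_ne$ of the path, where $g_n\in H$ and $e$ is one of our representatives.
Thus $g_n\to\eta$, and $\kappa_n(g_nv)$ differs from the colour of $g_n$ for one
of the finitely many points $v$ used to define $\Sigma$.
By Lemma \ref{rays}, $g_nv\to\eta$, and so $\kappa_n$ is constant near $g_nv$.
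Hence $g_ns_v^{k}$ has colour $\kappa_n(g_nv)$ when $|k|$ is large, and so each
of the sets $\{g_ns_v^{\pm k}:k\geq0\}$ contains a mixed element.
We conclude by applying Lemma \ref{rays} again.
\end{proof}

\section{the vanishing theorem}

We shall translate the colourings of Lemma \ref{weak} so that a mixed element
which is as far as possible from $z$ is moved to 1.
As we have no Busemann function to measure this, we use a partial order instead.

For $x\in G$ let $d_x(p,q)=d(x^{-1}p,x^{-1}q)$. Theorem \ref{conv} asserts that
if $|x^{-1}y|\geq r(\varepsilon)$ and $p\in\overline{G}$ then
\begin{equation}\label{B}
d_x(p,y)<\varepsilon\quad\text{or}\quad d_y(p,x)<\varepsilon.
\end{equation}
(We use this much as Behrstock's inequality is used in \cite{BBF}.)
Fix $z\in Z$. A pair $(x,y)$ in $G$ is an {\it $(\alpha,r)$-step\/} if
$d_x(y,z)\geq\alpha$ and $|x^{-1}y|\geq r$.
A {\it chain\/} is a sequence $x_0,\dots,x_m$ in which consecutive terms form
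steps.

\begin{lemma}\label{chain}
There are positive numbers $R_j$ and $\theta_j$ with the following property.
Say that a $(1/j,R_j)$-step has type $j$. If $m\geq1$ and $x_0,\dots,x_m$ is a
chain of steps of types $\leq J$ then $x_m\not=x_0$ and
$d_{x_0}(x_m,z)\geq\theta_J$.
\end{lemma}

\begin{proof}
We make two observations.

(i) {\it Given $\alpha>0$ there is an $\alpha'>0$ such that if $(x,x')$ and
$(x',y)$ are $(\alpha,0)$-steps then $(x,y)$ is an $(\alpha',0)$-step.
It is an $(\alpha',r)$-step if $|x'^{-1}y|$ is large enough, in terms of $\alpha$
and $r$.}

If $|x^{-1}x'|<r(\alpha/2)$ this follows from the uniform continuity of finitely
many homeomorphisms and the triangle inequality.
Otherwise (\ref{B}) gives $d_{x'}(z,x)<\alpha/2$, so $d_{x'}(y,x)>\alpha/2$.
Hence $d_x(y,x')<\alpha/2$, by (\ref{B}) again, and so $d_x(y,z)>\alpha/2$.
Since edge lengths tend to 0, the inequality $d_{x'}(y,x)>\alpha/2$ forces
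$|x^{-1}y|$ to be large when $|x'^{-1}y|$ is large.

(ii) {\it If $m\geq1$ and $x_0,\dots,x_m$ is a chain of
$(3\varepsilon,r(\varepsilon))$-steps then $x_m\not=x_0$ and
$d_{x_0}(x_m,x_1)<\varepsilon$. Hence $d_{x_0}(x_m,z)>2\varepsilon$.}

This is clear if $m=1$. If $m>1$ then $d_{x_1}(x_m,z)>2\varepsilon$, by
induction, while $d_{x_1}(z,x_0)<\varepsilon$, by (\ref{B}).
Hence $d_{x_1}(x_m,x_0)>\varepsilon$, and (\ref{B}) gives the claim.

Let $\theta_0=d(1,Z)$, so that each pair $(x,x)$ is a $(\theta_0,0)$-step.
We define $R_J$ and $\theta_J\leq\theta_{J-1}$ inductively.
Apply (i) with $\alpha=\min(\theta_{J-1},1/J)$. For $R_J$ large, a chain of steps
of types $<J$ (perhaps empty) followed by one step of type $J$ has ends which
form an $(\alpha',r(\alpha'/3))$-step. Any chain of steps of types $\leq J$ is a
succession of such chains followed by steps of types $<J$.
Thus (ii) and (i) give $\theta_J$.
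If a chain with a step of type $J$ had $x_m=x_0$ then after a cyclic permutation
it would end with such a step, contrary to (ii).
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a nonzero commutative ring, and let $G$ be a group of type $FP_2$ over
$R$ which has no infinite torsion subgroup.
If $H^s(G;R[G])=0$ for $s\leq2$ then $\beta_1^{(2)}(G)=0$.
\end{theorem}

\begin{proof}
The group is infinite, since $H^0(G;R[G])=0$.
Suppose that $\beta_1^{(2)}(G)>0$. Let $Y$ be as in Lemma \ref{block}, and apply
Lemma \ref{weak} to two points $a,b\in Y$ to obtain $z$, $U_n$ and $\kappa_n$.

Given $J$, choose $n$ so that $\mathrm{diam}(U_n)<\theta_J/2$ and
$\mathrm{diam}(x^{-1}U_n)<1/J$ for every $x\in G$ with $d(x,z)\geq\theta_J$.
(This is possible, since Theorem \ref{conv} deals with all but finitely many
such $x$.) The $\kappa_n$-mixed elements accumulate only in $U_n$, and so only
finitely many have distance $\geq\theta_J$ from $z$.
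Consider chains of steps of types $\leq J$ which begin at 1 and whose other terms
are $\kappa_n$-mixed. By Lemma \ref{chain} these other terms are distinct and lie
in this finite set. Let $x_J\in H$ be the last term of a maximal such chain, and
define
\[
\kappa'_J(p)=\kappa_n(x_Jp),\qquad z_J=x_J^{-1}z.
\]
Then $\kappa'_J$ is locally constant outside the $1/J$-neighbourhood of $z_J$.
By maximality, if $y$ is $\kappa'_J$-mixed and $j\leq J$ then
\begin{equation}\label{extreme}
d(y,z_J)<1/j\quad\text{or}\quad|y|<R_j.
\end{equation}

Pass to a subsequence along which $z_J\to\xi\in Z$.
By (\ref{extreme}), mixed elements for the colourings $\kappa'_J$ cannot converge
to a point of $Z\setminus\{\xi\}$ as $J\to\infty$.
Hence each point of $Y\setminus\{\xi\}$ has a neighbourhood in $Y$ on which
$\kappa'_J$ is constant for all large $J$, by Lemma \ref{mixed}.
After passing to a further subsequence, the $\kappa'_J$ converge on
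$Y\setminus\{\xi\}$ to a locally constant function $\kappa$.

This function is not constant. If $x_J=1$ infinitely often then $\xi=z$ and
$\kappa(a)\not=\kappa(b)$. Otherwise 1 is $\kappa'_J$-mixed for large $J$, and so
$\kappa'_J$ takes each value at least twice on the finite subset of $Y$ formed by
the $o_i$ and their translates by $\Sigma$. At most one of these points is $\xi$.

Extend $\kappa\pi$ to $Z\setminus\{\xi\}$ by giving it the value 0 on
$\pi^{-1}(\xi)\setminus\{\xi\}$. The result is locally constant, by
Lemma \ref{block}(2). Thus $\xi$ separates two points of $Y$, contrary to
Lemma \ref{block}(1).
\end{proof}

\section{duality groups and $PD_4$-complexes}

The first corollary is immediate, for in each case $H^s(G;\mathbb{Z}[G])=0$ for
$s\leq2$, and duality groups are torsion-free and of type $FP$.

\begin{cor}\label{duality}
If $G$ is a duality group of dimension at least $3$, or is finitely presentable,
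torsion-free, one-ended and simply connected at infinity, then
$\beta_1^{(2)}(G)=0$. \qed
\end{cor}

The groups in the next corollary need not be finitely presentable.

\begin{cor}
Every $PD_3$-group is $L^2$-acyclic. If $G$ is a $PD_4$-group, or the ambient
group of a $PD_4$-pair of groups, then $\beta_i^{(2)}(G)=0$ for $i\not=2$, and
$\chi(G)\geq0$.
\end{cor}

\begin{proof}
For a $PD_n$-group $\beta_i^{(2)}=\beta_{n-i}^{(2)}$, and so the vanishing
follows from Corollary \ref{duality}.
If $(G,\mathcal{S})$ is a $PD_4$-pair with $\mathcal{S}$ nonempty then $G$ is a
duality group of dimension 3 and the members of $\mathcal{S}$ are $PD_3$-groups
\cite{BE}. Hence
$\beta_3^{(2)}(G)=\beta_1^{(2)}(G,\mathcal{S})=\beta_1^{(2)}(G)=0$.
If $G$ has a finite free resolution it follows that $\chi(G)=\beta_2^{(2)}(G)$.
This formula holds for groups of type $FP$ which satisfy the Bass Conjecture
\cite{Ec}, and that conjecture is proven for all groups in \cite{OA2}.
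\end{proof}

We may also drop the hypothesis on $\beta_1^{(2)}$ from the asphericity criterion
of Eckmann and Hillman \cite[Chapter 3]{Hi}, whose argument we recall.

\begin{cor}
Let $P$ be a finite $PD_4$-complex whose fundamental group $G$ has no infinite
torsion subgroup and satisfies $H^s(G;\mathbb{Z}[G])=0$ for $s\leq2$.
Then $\chi(P)\geq0$, and if $\chi(P)=0$ then $P$ is aspherical.
\end{cor}

\begin{proof}
By Theorem \ref{main} and duality, $\chi(P)=\beta_2^{(2)}(P)$.
If this is 0 then every 2-cycle in $\widetilde{P}$ is an $\ell^2$-limit of
boundaries, and so is annihilated by every finitely supported cocycle.
Hence the evaluation map from $H^2(P;\mathbb{Z}[G])$ to
$\mathrm{Hom}(\pi_2(P),\mathbb{Z}[G])$ is zero. Its kernel is
$H^2(G;\mathbb{Z}[G])=0$. Thus $H^s(P;\mathbb{Z}[G])=0$ for $s\leq2$, and
$\widetilde{P}$ is acyclic, by duality.
\end{proof}

\section{injective bordism}

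Following \cite{Hi21}, $PD_n$-groups $G_1$ and $G_2$ are {\it injectively
bordant\/} if together they form the boundary of a $PD_{n+1}$-pair of groups,
and $G$ {\it bounds injectively\/} if it is by itself such a boundary.

\begin{defn}
A model for a group $G$ is a closed connected PL manifold with an acyclic regular
covering space whose covering group is $G$.
\end{defn}

A group with an $n$-dimensional model is a $PD_n$-group.
The $PD_n$-groups of \cite{Da} and \cite{Le} which are not finitely presentable
are constructed together with models.
The next result is proven in \cite{DJW} for aspherical models.
Our contribution is the observation that the universal covers of the links used
there may be replaced by any acyclic regular covers.

\begin{theorem}
Let $n\geq2$ and let $W$ be a compact connected PL $(n+1)$-manifold whose
boundary components $M_1,\dots,M_k$ are models for $G_1,\dots,G_k$.
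Then there is a $PD_{n+1}$-pair of groups $(\Pi;G_1,\dots,G_k)$.
\end{theorem}

\begin{proof}
Attach a cone to each $M_i$, triangulate, and apply Gromov's hyperbolization
\cite{DJ,DJW}. We obtain a finite connected piecewise Euclidean complex $V$ of
nonpositive curvature, which is a PL manifold except at vertices $v_i$ whose
links are PL homeomorphic to the $M_i$.

Let $\widehat{M}_i$ be the given acyclic cover of $M_i$.
Define a complex of groups over $V$, with group $G_i$ at $v_i$ and trivial groups
elsewhere, whose twisting elements are given by $G_i$-valued 1-cocycles
classifying these covers of the links. The local development at $v_i$ is the cone
on $\widehat{M}_i$. Since a covering space of a $CAT(1)$ piecewise spherical
complex is $CAT(1)$, this complex of groups is nonpositively curved, and so is
developable \cite[Theorem III.$\mathcal{C}$.4.17]{BH}.
Thus a group $\Pi$ acts on a $CAT(0)$ complex $\widetilde{V}$, with quotient $V$.
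The vertices over $v_i$ have link $\widehat{M}_i$ and stabilizer a copy of $G_i$,
and the action is free elsewhere.

Delete small open conical neighbourhoods of these vertices, equivariantly.
What remains is an $(n+1)$-manifold $N$ on which $\Pi$ acts freely and
cocompactly. It is acyclic, by the Mayer-Vietoris sequence, since
$\widetilde{V}$ is contractible and the links are acyclic.
Hence the chain complexes of $N$ and $\partial N$ are finite free resolutions of
$\mathbb{Z}$ and $\bigoplus\mathbb{Z}[\Pi/G_i]$.
The theorem now follows from Poincar\'e-Lefschetz duality for $N/\Pi$.
\end{proof}

\begin{cor}
Let $G$ be a $PD_n$-group with a model, where $n\geq2$. Then $G$ is injectively
bordant to the fundamental group of a closed aspherical $n$-manifold.
If $n=3$ then $G$ bounds injectively.
\end{cor}

\begin{proof}
Every closed connected PL manifold is bordant to an aspherical one \cite{DJ}, and
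every closed 3-manifold bounds.
\end{proof}

In particular, the uncountably many $PD_n$-groups of \cite{Le} lie in finitely
many injective bordism classes for each $n$, since the unoriented PL bordism
groups are finite.

\end{document}
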